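\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rm}{{\mathscr R}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bbm}{{\bf m}}
\newcommand{\bz}{{\bf 0}}
\newcommand{\hf}{\frac12}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title[Boundary reductions of the tetrahedron equation]
{Boundary reductions of the tetrahedron equation\\
as quantum $R$ matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


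\begin{abstract}
Kuniba and Okado identified the solutions of the Yang-Baxter equation
obtained from the 3d $R$ by boundary vectors with the quantum $R$ matrices for
the $q$-oscillator representations of $U_q(D^{(2)}_{n+1})$,
$U_q(A^{(2)}_{2n})$ and $U_q(C^{(1)}_n)$.
We give a short proof of their theorem.
The commutativity with the quantum group is read off from
a $2\times 2$ matrix form of the defining relations of the 3d $R$,
for raising and lowering generators at once.
The uniqueness of the intertwiner is obtained by
setting the spectral parameter to zero,
with no use of singular vectors or spectral decompositions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Integrable lattice models in three dimensions (3d) are built from
solutions of Zamolodchikov's tetrahedron equation \cite{Zam}
\begin{align*}
\Rm_{1,2,4}\Rm_{1,3,5}\Rm_{2,3,6}\Rm_{4,5,6}=
\Rm_{4,5,6}\Rm_{2,3,6}\Rm_{1,3,5}\Rm_{1,2,4}.
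\end{align*}
The best studied solution, called the 3d $R$ below, acts on three copies of the
$q$-oscillator Fock space $F$ \cite{KV,BS}.
If $n$ copies of it are multiplied along the third space and that space is closed
by two boundary vectors \cite{KS}, the outcome is a solution $S^{s,t}(z)$
of the Yang-Baxter equation on $F^{\ot n}\ot F^{\ot n}$.
The labels $s,t\in\{1,2\}$ record the boundary vectors.
Kuniba and Okado \cite[Theorem 13]{KO} proved that,
after a diagonal gauge transformation, $S^{1,1}(z)$, $S^{1,2}(z)$ and $S^{2,2}(z)$
are the quantum $R$ matrices for the $q$-oscillator representations of
$U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ and $U_q(C^{(1)}_n)$.
The purpose of this paper is to give a short proof of this result,
which is restated as Theorem \ref{th:main}.

Two things have to be shown: that $S^{s,t}(z)$ obeys the
intertwining relation, and that this relation has only one normalized solution.
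In \cite{KO} the first is checked on matrix elements through eight
auxiliary identities for $\Rm$.
The second is deduced from the irreducibility of the tensor product, which in turn rests on a
classification of singular vectors and on the
spectral decomposition of the $R$ matrix, worked out for each algebra.
The closest later work is that of Kuniba, Okado and Sergeev \cite{KOS1}.
They shortened the first part by computing in the oscillator algebra,
with five cases for the generators $e_r$ and five analogous ones for $f_r$.
For the generalization in \cite{KOS2},
irreducibility is again proved together with the spectral decomposition.
Further developments are described in \cite{K1,K2}.

Our main simplification concerns the second part.
Uniqueness needs only a cyclic vector, and cyclicity can be tested at $z=0$.
There $e_0$ acts on the second tensor factor alone, and $f_0$ moves only the first.
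The $e_r$ then fill the second factor and the $f_r$ fill the first.
This argument (Proposition \ref{pr:cyc}) is the same for the three algebras and replaces
Sections 3.4 and 3.5 of \cite{KO}.

For the first part we write the defining relations of $\Rm$ as
$\Rm X=LY\Rm$, where $X$ and $Y$ are columns of length two and $L$ is a $2\times2$ matrix.
The coproduct of a generator turns out to be a scalar product of two such columns
at an inner node of the Dynkin diagram, and a linear or quadratic form in one column at an end node.
The inner nodes then require only the transposition of $L$,
and the end nodes are covered by one lemma on the boundary vectors.
Replacing $f_r$ by $k_rf_r$ makes the same formulas serve for raising and lowering generators.

Several ingredients are borrowed.
The oscillator form of the generators, and the idea of moving them through $\Rm$
by its defining relations, come from \cite{KOS1}.
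The relations for the boundary vectors are those of \cite{KS,KOS1}.
Specializing Jimbo's equations \cite{Ji} at $z=0$ and generating a tensor product from
extremal vectors are familiar devices for finite dimensional modules;
see for instance \cite{DGZ} and \cite{AK}, respectively.
The only results we quote without proof are the $q$-binomial theorem,
the defining relations of $\Rm$, and $\Rm^2=1$.
No lemma of \cite{KO} is used.

Section \ref{sec:S} sets up $S^{s,t}(z)$ and proves the lemma on boundary vectors.
Section \ref{sec:R} recalls the representations and proves the cyclicity.
Section \ref{sec:main} contains the theorem and its proof.
Appendix \ref{app} matches our form of the defining relations with the published one.

We take $q^{\hf}$ and $z$ to be indeterminates and $n\ge1$.
Scalars are formal Laurent series in $z$ over $\C(q^{\hf})$;
these include the rational functions of $z$. We write $\I=\sqrt{-1}$ and
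\begin{align*}
(z;q)_m=\prod_{k=0}^{m-1}(1-zq^{k}),\quad (q)_m=(q;q)_m,\quad
\binom{m}{k}_{\!q}=\frac{(q)_m}{(q)_k(q)_{m-k}},\quad
[m]=\frac{q^m-q^{-m}}{q-q^{-1}},
\end{align*}
the binomial being zero outside $0\le k\le m$.
A formula with double signs stands for two formulas, one with all the upper signs
and one with all the lower signs. With this convention we put
\begin{align}\label{pw}
p=\mp q^{\pm\hf},\qquad w=z^{\pm1}.
\end{align}

\section{Reduction of the 3d $R$ by boundary vectors}\label{sec:S}

\subsection{3d $R$ in matrix form}

Let $F$ have the basis $\ket{m}$ $(m\ge0)$, and let the bra vectors be normalized by
$\langle m|m'\rangle=(q^2)_m\delta_{m,m'}$. The $q$-oscillators
\begin{align*}
\ba^+\ket{m}=\ket{m+1},\qquad \ba^-\ket{m}=(1-q^{2m})\ket{m-1},\qquad
\bk\ket{m}=q^{m+\hf}\ket{m}
\end{align*}
satisfy
\begin{align}\label{osc}
\bk\,\ba^\pm=p^2\ba^\pm\bk,\quad \bk\,\ba^\mp=p^{-2}\ba^\mp\bk,\quad
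\ba^\mp\ba^\pm=1-p^2\bk^2,\quad \ba^\pm\ba^\mp=1-p^{-2}\bk^2.
\end{align}
With respect to the pairing, $\bk$ is self-adjoint and $\ba^+$ is adjoint to $\ba^-$.
Thus $\bra{m}\ba^-=\bra{m+1}$ and $\bra{m}\ba^+=(1-q^{2m})\bra{m-1}$.

The 3d $R$ sends $\ket{i}\ot\ket{j}\ot\ket{k}$ to
$\sum_{a,b,c}\Rm^{a,b,c}_{i,j,k}\ket{a}\ot\ket{b}\ot\ket{c}$, where
\begin{align}\label{Rex}
\Rm^{a,b,c}_{i,j,k}=\delta_{a+b,i+j}\,\delta_{b+c,j+k}
\sum_{\lambda+\mu=b}(-1)^\lambda q^{i(c-j)+(k+1)\lambda+\mu(\mu-k)}
\frac{(q^2)_{c+\mu}}{(q^2)_c}\binom{i}{\mu}_{\!q^2}\binom{j}{\lambda}_{\!q^2}.
\end{align}
Introduce
\begin{align*}
X^\pm=\begin{pmatrix}\ba^\pm\ot\bk\\ 1\ot\ba^\pm\end{pmatrix},\qquad
Y^\pm=\begin{pmatrix}\ba^\pm\ot1\\ \bk\ot\ba^\pm\end{pmatrix},\qquad
L^\pm=\begin{pmatrix}\bk&\ba^\mp\\ \ba^\pm&-\bk\end{pmatrix}.
\end{align*}
The entries of $X^\pm$ and $Y^\pm$ act on the first two factors of $F^{\ot3}$.
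Those of $L^\pm$ act on the third, which we call the auxiliary space.
Note that $L^-$ is the transpose of the $2\times2$ array $L^+$.
The following relations hold entrywise:
\begin{align}\label{RXY}
\Rm\,X^\pm=L^\pm Y^\pm\,\Rm,\qquad X^\pm\,\Rm=\Rm\,L^\pm Y^\pm.
\end{align}
They are four of the equations that define $\Rm$ as an intertwiner of $A_q(sl_3)$,
together with their conjugates by $\Rm=\Rm^{-1}$
\cite[Theorem 2.3 and Proposition 2.4]{KO1}. See Appendix \ref{app}.

\subsection{Boundary vectors}

For $s=1,2$ the boundary vectors are
\begin{align*}
\bra{\chi_s(z)}=\sum_{m\ge0}\frac{z^m}{(q^{s^2})_m}\bra{sm},\qquad
\ket{\chi_s}=\sum_{m\ge0}\frac{1}{(q^{s^2})_m}\ket{sm}.
\end{align*}
Comparing the coefficients of each $\bra{m}$ gives
\begin{equation}\label{chi}
\begin{gathered}
\bra{\chi_1(z)}\ba^\pm=w\bra{\chi_1(z)}(1-p\bk),\qquad
\bra{\chi_1(z)}\ba^\mp=w^{-1}\bra{\chi_1(z)}(1+p^{-1}\bk),\\
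\bra{\chi_2(z)}(\ba^\pm-w\ba^\mp)=0.
\end{gathered}
\end{equation}
For a column $Z$ with entries $\xi,\eta$ define two forms of degree $s$:
\begin{align*}
A_s(Z;w)=wp^s\xi^s+\eta^s,\qquad B_s(Z;w)=w\xi^s+p^s\eta^s.
\end{align*}
On a boundary vector, $L$ turns the first form into the second.

\begin{lemma}\label{le:bd}
Let the entries of $Z$ be operators on spaces other than the auxiliary one;
they need not commute with each other. For $s=1,2$ we have
\begin{align}
\bra{\chi_s(z)}A_s(L^\pm Z;w)&=\bra{\chi_s(z)}B_s(Z;w),\label{bd1}\\
A_s(L^\mp Z;1)\ket{\chi_s}&=B_s(Z;1)\ket{\chi_s}.\label{bd2}
\end{align}
\end{lemma}

\begin{proof}
For $s=1$, the relation (\ref{bd1}) follows from the equality of rows
\begin{align*}
\bra{\chi_1(z)}(wp,\,1)L^\pm
=\bra{\chi_1(z)}(wp\bk+\ba^\pm,\ wp\,\ba^\mp-\bk)=\bra{\chi_1(z)}(w,\,p),
\end{align*}
which is (\ref{chi}).
For $s=2$, the difference $A_2(L^\pm Z;w)-B_2(Z;w)$ is the quadratic form in $Z$ with the matrix
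\begin{align*}
L^\mp\begin{pmatrix}wp^2&0\\0&1\end{pmatrix}L^\pm-\begin{pmatrix}w&0\\0&p^2\end{pmatrix}
=(\ba^\pm-w\ba^\mp)\begin{pmatrix}\ba^\pm&-\bk\\-p^2\bk&-p^2\ba^\mp\end{pmatrix}.
\end{align*}
The four entries of this equality are the four relations (\ref{osc}),
and $\bra{\chi_2(z)}$ kills the right side by (\ref{chi}).
To get (\ref{bd2}), put $z=1$ and take the adjoint in the auxiliary space of the row identity
and of the matrix identity, transposing the latter as a $2\times2$ array.
This replaces $\bra{\chi_s(1)}$ by $\ket{\chi_s}$ and interchanges $L^+$ and $L^-$.
\end{proof}

\subsection{The operators $S^{s,t}(z)$}

From now on $(s,t)$ is $(1,1)$, $(1,2)$ or $(2,2)$.
The space $V=F^{\ot n}$ has the basis $\ket{\bbm}$ with $\bbm=(m_1,\ldots,m_n)\in(\Z_{\ge0})^n$.
Let $|\bbm|=m_1+\cdots+m_n$ and let $\be_j$ be the $j$th unit vector.
We write $\ba^\pm_j,\bk_j$ for the oscillators on the $j$th factor of $V$.
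Likewise $\Rm_j,X^\pm_j,Y^\pm_j$ act on the $j$th factors of the two copies of $V$ in $V\ot V$,
all the $\Rm_j$ sharing one auxiliary space. The operator studied in \cite{KO} is
\begin{align}\label{S}
S^{s,t}(z)=\varrho^{s,t}(z)\bra{\chi_s(z)}\Rm_1\Rm_2\cdots\Rm_n\ket{\chi_t}\in\mathrm{End}(V\ot V),
\end{align}
with the factor $\varrho^{s,t}(z)$ given in (\ref{rho}) below.

Call $\bl+\bbm$ the \emph{weight} of $\ket{\bl}\ot\ket{\bbm}$.
The weight spaces are finite dimensional.
By the two deltas in (\ref{Rex}), $\Rm_1\cdots\Rm_n$ preserves the weight, and also the sum of $|\bbm|$
and the auxiliary occupation number.
On a given weight space it therefore changes the latter by a bounded amount.
So each power of $z$ in a matrix element of (\ref{S}) receives finitely many terms,
and this remains true when oscillators are inserted.

Let $V^\pm$ be the span of the $\ket{\bbm}$ with $(-1)^{|\bbm|}=\pm1$.
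By a \emph{sector} we mean one of the four spaces $V^{\epsilon_1}\ot V^{\epsilon_2}$ if $(s,t)=(2,2)$,
and the whole $V\ot V$ otherwise.
Since the vectors $\chi_2$ contain even states only, $S^{s,t}(z)$ preserves each sector.
We set
\begin{align}\label{rho}
\varrho^{1,t}(z)=\frac{(z^t;q^t)_\infty}{(-qz^t;q^t)_\infty},\qquad
\varrho^{2,2}(z)=\left(\frac{(z;q^4)_\infty}{(q^2z;q^4)_\infty}\right)^{\epsilon_1\epsilon_2}
\ \text{ on }V^{\epsilon_1}\ot V^{\epsilon_2}.
\end{align}

\subsection{Lowest matrix elements}

\begin{lemma}\label{le:nor}
$S^{s,t}(z)$ fixes $\ket{\bz}\ot\ket{\bz}$. For $1\le j\le n$, the operator $S^{2,2}(z)$ multiplies
\begin{align*}
\ket{\bz}\ot\ket{\be_j},\quad \ket{\be_j}\ot\ket{\bz},\quad \ket{\be_j}\ot\ket{\be_j}
\qquad\text{by}\qquad
\frac{-q}{1-z},\quad\frac{1}{1-z},\quad\frac{z-q^2}{1-q^2z},
\end{align*}
respectively.
\end{lemma}

\begin{proof}
Each of these vectors spans its weight space in its sector, so only a diagonal element is needed.
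The $q$-binomial theorem
$\sum_m\frac{(a;q)_m}{(q)_m}z^m=\frac{(az;q)_\infty}{(z;q)_\infty}$ \cite[Section 1.3]{GR} gives
\begin{align*}
\langle\chi_1(z)|\chi_t\rangle&=\sum_{m\ge0}\frac{(-q;q^t)_m}{(q^t)_m}z^{tm}=\varrho^{1,t}(z)^{-1},\\
\phi(z):=\langle\chi_2(z)|\chi_2\rangle&=\sum_{m\ge0}\frac{(q^2;q^4)_m}{(q^4)_m}z^m
=\frac{(q^2z;q^4)_\infty}{(z;q^4)_\infty}.
\end{align*}
From (\ref{Rex}) we have
\begin{align*}
\Rm^{0,0,c}_{0,0,c}=1,\qquad \Rm^{0,1,c}_{0,1,c}=-q^{c+1},\qquad
\Rm^{1,0,c}_{1,0,c}=q^c,\qquad \Rm^{1,1,c}_{1,1,c}=1-(1+q^2)q^{2c}.
\end{align*}
The first value proves the first claim.
An extra factor $q^c$ in the sum for $\phi(z)$ replaces $z$ by $q^2z$, as $c=2m$ there.
Hence the other three eigenvalues are $-q\phi(z)\phi(q^2z)$, $\phi(z)\phi(q^2z)$ and
$1-(1+q^2)\phi(q^4z)/\phi(z)$.
It remains to use $\phi(z)\phi(q^2z)=1/(1-z)$ and $\phi(q^4z)/\phi(z)=(1-z)/(1-q^2z)$.
\end{proof}

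\section{$q$-oscillator representations and their intertwiners}\label{sec:R}

\subsection{Representations}

Let $U_q$ be $U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ or $U_q(C^{(1)}_n)$
according as $(s,t)=(1,1)$, $(1,2)$ or $(2,2)$.
It has the generators $e_r,f_r,k_r^{\pm1}$ $(0\le r\le n)$, with
$q_0=q^{s^2/2}$, $q_n=q^{t^2/2}$ and $q_r=q$ otherwise. The coproduct is
\begin{align*}
\Delta k_r=k_r\ot k_r,\qquad \Delta e_r=1\ot e_r+e_r\ot k_r,\qquad
\Delta f_r=f_r\ot1+k_r^{-1}\ot f_r,
\end{align*}
and $\Delta'$ denotes the opposite one.
Put $c_1(m)=\I\frac{q+1}{q-1}[m]$ and $c_2(m)=[m][m-1]/[2]^2$.
The $q$-oscillator representation $\pi_x$ on $V$ (\cite[Section 3.2]{KO}, extending \cite{Ha})
is given, with $0<j<n$, by
\begin{align*}
e_0\ket{\bbm}&=x\ket{\bbm+s\be_1},&
f_0\ket{\bbm}&=x^{-1}c_s(m_1)\ket{\bbm-s\be_1},\\
e_j\ket{\bbm}&=[m_j]\ket{\bbm-\be_j+\be_{j+1}},&
f_j\ket{\bbm}&=[m_{j+1}]\ket{\bbm+\be_j-\be_{j+1}},\\
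e_n\ket{\bbm}&=c_t(m_n)\ket{\bbm-t\be_n},&
f_n\ket{\bbm}&=\ket{\bbm+t\be_n},
\end{align*}
\begin{align}\label{kr}
k_0=(-\I\bk_1)^s,\qquad k_j=\bk_j^{-1}\bk_{j+1},\qquad k_n=(\I\bk_n^{-1})^t.
\end{align}
For $(s,t)=(2,2)$ it preserves $V^+$ and $V^-$.

The map $\ket{m}\mapsto[m]\ket{m-1}$ is a constant multiple of $\ba^-\bk^{-1}$.
Hence there are nonzero multiples $g^+_r$ of $e_r$ and $g^-_r$ of $k_rf_r$,
by constants in $\C(q^{\hf})$, which act as
\begin{align}\label{g}
g^\pm_0=x^{\pm1}(\ba^\pm_1)^s,\qquad
g^\pm_j=\ba^\mp_j\ba^\pm_{j+1}\bk_j^{-1},\qquad
g^\pm_n=(\ba^\mp_n)^t\bk_n^{-t}.
\end{align}
Together with the $k_r^{\pm1}$ they generate $U_q$, and both signs have the same coproduct:
\begin{align}\label{Dg}
\Delta g^\pm_r=1\ot g^\pm_r+g^\pm_r\ot k_r.
\end{align}

\subsection{Intertwining relation}

The quantum $R$ matrix $R(z)$ is defined as the operator on $V\ot V$ which preserves the sectors, satisfies
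\begin{align}\label{int}
\Delta'(g)R(z)=R(z)\Delta(g)\qquad(g\in U_q)
\end{align}
in $\pi_x\ot\pi_y$ with $z=x/y$, and is normalized as follows.
It fixes $\ket{\bz}\ot\ket{\bz}$, and for $(s,t)=(2,2)$ it multiplies
\begin{align}\label{nor}
\ket{\bz}\ot\ket{\be_1},\quad \ket{\be_1}\ot\ket{\bz},\quad \ket{\be_1}\ot\ket{\be_1}
\qquad\text{by}\qquad
\frac{-\I q^{\hf}}{1-z},\quad\frac{-\I q^{\hf}}{1-z},\quad\frac{z-q^2}{1-q^2z}.
\end{align}
Its existence and uniqueness will be part of Theorem \ref{th:main}.
For each generator the equation (\ref{int}) is homogeneous in $(x,y)$, so we put $x=z$ and $y=1$.
For $g=k_0,\ldots,k_n$ it says precisely that $R(z)$ preserves the weight.

\subsection{Cyclic vectors}

Write a sector as $V'\ot V''$.
Let $v'=\ket{\be_n}$ if $V'=V^-$ and $v'=\ket{\bz}$ otherwise, and define $v''\in V''$ by the same rule.
Let $\bar g^\pm_r$ be the operators (\ref{g}) at $x=1$.

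\begin{lemma}\label{le:move}
Fix a sign. Any basis vector of $V'$ is carried to a nonzero multiple of any other
by a product of $\bar g^\pm_0,\ldots,\bar g^\pm_n$. The same holds for $V''$.
\end{lemma}

\begin{proof}
Think of $m_j$ as the number of particles at site $j$.
Up to nonzero factors, the $\bar g^+_r$ create $s$ particles at site $1$,
move a particle one step to the right, or remove $t$ particles from site $n$.
To pass from $\bl$ to $\bbm$, create $d\ge|\bbm|$ particles,
where $d$ is divisible by $s$ and $|\bl|+d-|\bbm|$ is divisible by $t$.
Such a $d$ exists because $|\bl|\equiv|\bbm| \bmod 2$ when $s=t=2$.
Arrange $|\bbm|$ of the new particles according to $\bbm$,
then move all the other particles to site $n$ and remove them.
The $\bar g^-_r$ perform the reverse moves.
\end{proof}

\begin{proposition}\label{pr:cyc}
The vector $v=v'\ot v''$ generates $V'\ot V''$ under $\Delta(U_q)$.
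Consequently the solutions of (\ref{int}) in $\mathrm{End}(V'\ot V'')$ form a space of dimension at most one.
\end{proposition}

\begin{proof}
Let $N$ be the submodule generated by $v$.
Let $N_0$ be the set of values at $z=0$ of those vectors in $N$ whose coordinates are polynomials in $z$.
It is a vector space over $\C(q^{\hf})$ containing $v$.
The operators $\Delta g^+_0$, $z\Delta g^-_0$ and $\Delta g^\pm_r$ $(r\ge1)$ are polynomial in $z$.
So $N_0$ is stable under their values at $z=0$, which are
\begin{align*}
1\ot\bar g^+_0,\qquad \bar g^-_0\ot k_0,\qquad
1\ot\bar g^\pm_r+\bar g^\pm_r\ot k_r\quad(1\le r\le n).
\end{align*}

Call $u\in V'$ \emph{good} if $u\ot\ket{\bbm}\in N_0$ for every basis vector $\ket{\bbm}$ of $V''$.
The vector $v'$ is killed by $\bar g^+_1,\ldots,\bar g^+_n$.
Hence on $v'\ot V''$ the operators with the sign $+$ act as $1\ot\bar g^+_r$ $(0\le r\le n)$,
and $v'$ is good by Lemma \ref{le:move}.
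Next let $u$ be good, and apply the $r$th operator with the sign $-$ to $u\ot\ket{\bbm}$.
The term $u\ot\bar g^-_r\ket{\bbm}$, present for $r\ge1$, already lies in $N_0$.
Therefore so does $\bar g^-_ru\ot k_r\ket{\bbm}$, that is, $\bar g^-_ru$ is good.
By Lemma \ref{le:move} again, all basis vectors of $V'$ are good.

Thus every $\ket{\bl}\ot\ket{\bbm}$ in the sector is the value at $z=0$ of a vector in $N$.
The latter can be taken of the same weight, as $N$ is the sum of its weight spaces.
In each weight space, which is finite dimensional, the determinant of these vectors
equals $1$ at $z=0$ and so is nonzero. This proves $N=V'\ot V''$.

Finally $v$ spans its weight space in the sector.
A solution $R$ of (\ref{int}) therefore has $Rv=cv$ for a scalar $c$,
and $c$ determines $R$ through
\begin{align}\label{det}
R\,\Delta(g)v=c\,\Delta'(g)v\qquad(g\in U_q).
\end{align}
\end{proof}

\section{Identification of $S^{s,t}(z)$ with the quantum $R$ matrix}\label{sec:main}

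\subsection{Main theorem}

Let $K$ act on $V$ by $K\ket{\bbm}=(-\I q^{\hf})^{|\bbm|}\ket{\bbm}$.

\begin{theorem}[Kuniba and Okado \cite{KO}]\label{th:main}
For $\mathfrak g=D^{(2)}_{n+1},A^{(2)}_{2n},C^{(1)}_n$, the quantum $R$ matrix $R_{\mathfrak g}(z)$
exists, is unique, and has matrix elements rational in $z$.
Its gauge transform $\tilde R_{\mathfrak g}(z)=(K^{-1}\ot1)R_{\mathfrak g}(z)(1\ot K)$ is given by
\begin{align*}
\tilde R_{D^{(2)}_{n+1}}(z)=S^{1,1}(z),\qquad
\tilde R_{A^{(2)}_{2n}}(z)=S^{1,2}(z),\qquad
\tilde R_{C^{(1)}_n}(z)=S^{2,2}(z),
\end{align*}
the last equality holding on each of the four sectors.
\end{theorem}

\subsection{Proof}

Put $S=S^{s,t}(z)$ and $R=(K\ot1)S(1\ot K^{-1})$.
This operator preserves weights and sectors.
It has the normalization (\ref{nor}) by Lemma \ref{le:nor} and $(-\I q^{\hf})^2=-q$.
Suppose we know that it satisfies (\ref{int}).
Then it is the only normalized solution by Proposition \ref{pr:cyc}.
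It is also rational in $z$ by (\ref{det}), since $c$ is rational by Lemma \ref{le:nor}.

It remains to prove (\ref{int}) for $g=g^\pm_r$.
With $\tilde g=K^{-1}gK$, this is the equation
\begin{align*}
D'_rS=SD_r,\qquad D'_r=\tilde g\ot1+k_r\ot g,\qquad D_r=1\ot\tilde g+g\ot k_r.
\end{align*}
Since $(-\I q^{\hf})^{\pm1}=\I p$, we have $\tilde g=(\I p)^{-s}g$ for $r=0$,
$\tilde g=g$ for $0<r<n$, and $\tilde g=(\I p)^tg$ for $r=n$.
The factor $\varrho^{s,t}(z)$ can be ignored, because $D_r$ and $D'_r$ preserve the sectors.
We may also multiply both $D_r$ and $D_r'$ on the right by a power of $\omega_j=\bk_j\ot\bk_j$,
which commutes with $S$.
In each case below we first substitute (\ref{kr}) and (\ref{g}), and then apply (\ref{RXY}).

\medskip
(i) \emph{Inner nodes}, $r=j$ with $0<j<n$.
Denoting the scalar product of two columns by a dot, we have
\begin{align*}
D'_j\omega_j&=\ba^\mp_j\ba^\pm_{j+1}\ot\bk_j+\bk_{j+1}\ot\ba^\mp_j\ba^\pm_{j+1}
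=X^\mp_j\cdot Y^\pm_{j+1},\\
D_j\omega_j&=\ba^\mp_j\ba^\pm_{j+1}\ot\bk_{j+1}+\bk_j\ot\ba^\mp_j\ba^\pm_{j+1}
=Y^\mp_j\cdot X^\pm_{j+1}.
\end{align*}
These commute with all factors of (\ref{S}) other than $\Rm_j\Rm_{j+1}$.
As $L^\pm$ is the transpose of $L^\mp$,
\begin{align*}
(X^\mp_j\cdot Y^\pm_{j+1})\,\Rm_j\Rm_{j+1}
&=\Rm_j\,(L^\mp Y^\mp_j\cdot Y^\pm_{j+1})\,\Rm_{j+1}\\
&=\Rm_j\,(Y^\mp_j\cdot L^\pm Y^\pm_{j+1})\,\Rm_{j+1}
=\Rm_j\Rm_{j+1}\,(Y^\mp_j\cdot X^\pm_{j+1}).
\end{align*}

\medskip
(ii) \emph{End nodes}. For $r=0$ we have
\begin{align*}
(\I p)^sD'_0&=w(\ba^\pm_1)^s\ot1+p^s\bk_1^s\ot(\ba^\pm_1)^s=B_s(Y^\pm_1;w),\\
(\I p)^sD_0&=wp^s(\ba^\pm_1)^s\ot\bk_1^s+1\ot(\ba^\pm_1)^s=A_s(X^\pm_1;w).
\end{align*}
These commute with $\Rm_2\cdots\Rm_n$, and (\ref{bd1}) gives
\begin{align*}
\bra{\chi_s(z)}\Rm_1A_s(X^\pm_1;w)
=\bra{\chi_s(z)}A_s(L^\pm Y^\pm_1;w)\Rm_1
=B_s(Y^\pm_1;w)\bra{\chi_s(z)}\Rm_1.
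\end{align*}
For $r=n$ we have
\begin{align*}
\I^{-t}D'_n\omega_n^t&=p^t(\ba^\mp_n)^t\ot\bk_n^t+1\ot(\ba^\mp_n)^t=A_t(X^\mp_n;1),\\
\I^{-t}D_n\omega_n^t&=(\ba^\mp_n)^t\ot1+p^t\bk_n^t\ot(\ba^\mp_n)^t=B_t(Y^\mp_n;1).
\end{align*}
These commute with $\Rm_1\cdots\Rm_{n-1}$, and (\ref{bd2}) gives
\begin{align*}
A_t(X^\mp_n;1)\Rm_n\ket{\chi_t}
=\Rm_nA_t(L^\mp Y^\mp_n;1)\ket{\chi_t}
=\Rm_nB_t(Y^\mp_n;1)\ket{\chi_t}.
\end{align*}
Thus $D'_rS=SD_r$ for all $r$ and both signs, and the theorem is proved.
\qed

\begin{remark}
The existence of $R(z)$ comes out of the proof, so the universal $R$ matrix is not needed.
The irreducibility of the tensor product and the spectral decomposition
are separate results of \cite{KO}. We have neither used nor reproved them.
\end{remark}

\appendix

\section{Defining relations of the 3d $R$}\label{app}

In the normalization of $\bk$ used here, the two fundamental representations of $A_q(sl_3)$
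send its matrix of generators to
\begin{align*}
T^{(1)}=\begin{pmatrix}\ba^-&\bk&0\\-\bk&\ba^+&0\\0&0&1\end{pmatrix},\qquad
T^{(2)}=\begin{pmatrix}1&0&0\\0&\ba^-&\bk\\0&-\bk&\ba^+\end{pmatrix}.
\end{align*}
This is the choice $\mu_i=\nu_i=\sigma_i=1$, $\alpha_i=-\beta_i=q^{\hf}$ in \cite[Section 2.2]{KO1}.
In this appendix subscripts refer to the factors of $F^{\ot3}$.
Following \cite{KV}, the 3d $R$ is defined by the entrywise equation
\begin{align}\label{def}
T^{(2)}_1T^{(1)}_2T^{(2)}_3\;\Rm=\Rm\;T^{(1)}_3T^{(2)}_2T^{(1)}_1
\end{align}
and $\Rm^{0,0,0}_{0,0,0}=1$.
By \cite[Theorem 2.3]{KO1} its solution is (\ref{Rex}), and by
\cite[Proposition 2.4]{KO1} it satisfies $\Rm^2=1$.
The $(2,1)$, $(1,1)$, $(3,2)$ and $(3,3)$ entries of (\ref{def}) read
\begin{align*}
\ba^-_1\bk_2\,\Rm&=\Rm\,(\ba^-_1\bk_3+\bk_1\ba^-_2\ba^+_3),&
\ba^-_2\,\Rm&=\Rm\,(\ba^-_1\ba^-_3-\bk_1\ba^-_2\bk_3),\\
\Rm\,\ba^+_1\bk_2&=(\ba^+_1\bk_3+\bk_1\ba^+_2\ba^-_3)\,\Rm,&
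\Rm\,\ba^+_2&=(\ba^+_1\ba^+_3-\bk_1\ba^+_2\bk_3)\,\Rm.
\end{align*}
The first line is $X^-\Rm=\Rm L^-Y^-$ and the second is $\Rm X^+=L^+Y^+\Rm$.
Multiplying them by $\Rm$ on both sides gives the other two relations in (\ref{RXY}).

\end{document}
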